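\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cN}{\mathcal N}
\newcommand{\ZFC}{\mathbf{ZFC}}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\lex}{\le_{\mathrm{lex}}}
\newcommand{\Eo}{\mathrel{\mathsf E_0}}
\newcommand{\bD}{\boldsymbol\Delta^1_2}
\newcommand{\res}{{\restriction}}
\newcommand{\cat}{{}^\frown}
\newcommand{\ang}[1]{\langle #1\rangle}

\begin{document}
\title{Linearization of analytic order relations\\ by antichains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove in $\ZFC$ that an analytic partial quasi-order either admits an embedding of the Borel order $\le_0$, or extends to an \emph{analytic} linear quasi-order which has the same equivalence classes and is similar to an antichain in $2^{<\omega_1}$. The two cases exclude each other. The map onto the antichain can be taken $\bD$ in the codes if all reals have sharps, as conjectured by Kanovei. The same is true if every $\omega$-sequence in $\omega_2$ is constructible from a real, for instance if $\omega_2^L=\omega_2$. This also gives a new case of the Ulm classification theorem for analytic equivalence relations.
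\end{abstract}

\tableofcontents

\section*{Introduction}

With the axiom of choice, the equivalence classes of any partial quasi-order can be arranged in a linear order extending the given one. The descriptive problem is to keep this linear order definable and of a simple order type.\footnote{\textbf{Notation.} Reals are elements of $\cN=\omega^\omega$. A \emph{p.q.-o.} is a reflexive transitive relation $\preceq$, and $x\approx y$ means $x\preceq y\wedge y\preceq x$. A map $g$ into a lexicographically ordered set of binary sequences is \emph{monotone} if $x\preceq y\Rightarrow g(x)\lex g(y)$. It is a \emph{linearization} if also $g(x)=g(y)\Leftrightarrow x\approx y$. An \emph{antichain} is a set of sequences none of which extends another. A map $f:\cN\to2^{<\omega_1}$ is $\bD$ \emph{in the codes} if its graph is $\Sigma_1$ over $\HC$, the hereditarily countable sets, with a real parameter. An \emph{Ulm classification} of an equivalence relation $\mathsf E$ is such a map satisfying $x\mathrel{\mathsf E}y\Leftrightarrow f(x)=f(y)$. $\WO$ is the set of well-orderings of $\omega$, and $|w|$ is the order type of $w$.} Two examples show the difficulties.

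\medskip
\noindent\textbf{\emph{Example 1.}} Let $\Eo$ be eventual equality on $2^\omega$. Put $a\le_0b$ if $a=b$, or if there is a largest $m$ with $a(m)\ne b(m)$ and $a(m)<b(m)$ for this $m$. Say that $\le_0$ \emph{embeds} in a p.q.-o.\ $\preceq$ on $\cN$ if some continuous injection $F:2^\omega\to\cN$ satisfies
\[
a\le_0b\Rightarrow F(a)\preceq F(b),\qquad \neg(a\Eo b)\Rightarrow F(a)\not\preceq F(b).
\]
Kanovei \cite{kb} proved that a Borel p.q.-o.\ has a Borel linearization into some $2^\alpha$, $\alpha<\omega_1$, exactly when $\le_0$ does not embed in it. This parallels the dichotomy of Harrington, Kechris and Louveau \cite{hkl}.

\medskip
\noindent\textbf{\emph{Example 2.}} Order the codes of countable ordinals by their order types, and put all other reals in one class at the top. This p.q.-o.\ is analytic and linear. It has a non-Borel class and a chain of type $\omega_1$, so no countable $\alpha$ can serve in the analytic case.

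\medskip
The known result for analytic relations is the following.

\begin{theorem}[Kanovei \cite{ka}]\label{old}
If $\le_0$ does not embed in an analytic p.q.-o.\ $\preceq$, then $\preceq$ has a linearization into $2^{\omega_1}$ whose countable restrictions are Borel. If, moreover, all $\approx$-classes are Borel, or the universe is a set generic extension of $L[z]$ for a real $z$, then $\preceq$ has a linearization into an antichain in $2^{<\omega_1}$ which is $\bD$ in the codes.
\end{theorem}

Kanovei conjectured that the second assertion also follows from the existence of sharps, and asked for a proof of it in $\ZFC$. For equivalence relations the assertion gives an Ulm classification. Such classifications were obtained by Hjorth and Kechris \cite{hk} from sharps or from Borel classes, by Friedman and Veli\v ckovi\'c \cite{fv} from a weakly compact cardinal hypothesis, and by Kanovei \cite{kg} in set generic universes. Linearizations into antichains also exist in the Solovay model; see \cite{kl}. Theorem~\ref{old} is not an exclusive dichotomy, since under $V=L$ its conclusion is compatible with an embedding of $\le_0$.

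Our first theorem has no additional hypothesis and is exclusive.

\begin{theorem}\label{main}
Let $\preceq$ be a $\Sigma^1_1(p)$ p.q.-o.\ on $\cN$, where $p\in\cN$. Then exactly one of the following holds.
\begin{enumerate}
\item[\rm(I)] There are an antichain $A\subseteq2^{<\omega_1}$ and a linearization $H:\cN\to A$ such that the linear quasi-order $H(x)\lex H(y)$ is $\Sigma^1_1(p)$.
\item[\rm(II)] $\le_0$ embeds in $\preceq$.
\end{enumerate}
In case {\rm(I)}, $H$ can be taken $\Delta_1$ over $\ang{\HC;\in,B}$, with a real parameter, for some $B\subseteq\omega_1$.
\end{theorem}

The complexity of the linear order is optimal. If it is coanalytic then $\approx$ is Borel, which fails in Example 2. The next theorem concerns the complexity of $H$ itself.

\begin{theorem}\label{def}
In case {\rm(I)} of Theorem~\ref{main}, $H$ can be taken $\bD$ in the codes if and only if $\approx$ has an Ulm classification. This is so under each of the following conditions:
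\begin{enumerate}
\item[\rm(a)] every real has a sharp;
\item[\rm(b)] every function $s:\omega\to\omega_2$ belongs to $L[z]$ for some real $z$;
\item[\rm(c)] the universe is a set generic extension of a model of $\ZFC$ in which {\rm(b)} holds and {\rm(a)} fails;
\item[\rm(d)] all $\approx$-classes are Borel.
\end{enumerate}
\end{theorem}

Case (a) is Kanovei's conjecture, and (c) and (d) contain the two cases of Theorem~\ref{old}. Condition (b) involves neither large cardinals nor genericity. It holds whenever $\omega_2^{L[z]}=\omega_2$ for some real $z$: then each $s$ is the composition of a map in $L[z]$ with a map $\omega\to\omega_1$, and the latter is coded by a real. So (b) holds in every cardinal preserving extension of $L$, including those obtained by class forcing.

We do not obtain a $\bD$ map in $\ZFC$ alone. The question remains open only for universes in which some real has no sharp and some $\omega$-sequence in $\omega_2$ is not constructible from a real. We also do not claim that $p$ can serve as the parameter of $H$.

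\subsection*{Applications to analytic equivalence relations}

For an equivalence relation $\mathsf E$, condition (II) says that $\Eo$ embeds continuously in $\mathsf E$.

\begin{corollary}\label{eq}
Let $\mathsf E$ be an analytic equivalence relation on $\cN$. Its classes can be linearly ordered by an analytic relation if and only if $\Eo$ does not embed continuously in $\mathsf E$. In that case $\cN$ is a union of $\aleph_1$ Borel sets on each of which $\mathsf E$ is smooth. If {\rm(b)} or {\rm(c)} also holds, then $\mathsf E$ has an Ulm classification.
\end{corollary}

\subsection*{Organization of the proofs}

The main new ingredient does not mention orders. A \emph{system} is a sequence $S=\ang{\theta_n,j_n,c_n}_{n<\omega}$ in which $c_n<\theta_n$ are ordinals, $j_n:\theta_n\to\theta_{n+1}$ is strictly increasing, and $c_{n+1}<j_n(c_n)$. Thus its direct limit is ill-founded. Let $\ZFC^-$ be set theory with Collection and the well-ordering principle but without Power Set. Say that $S$ \emph{fits} a real $r$ if $L_{\theta_0}[r]\models\ZFC^-$ and
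\[
L_{\theta_n}[r]\models\varphi(r,\vec\xi)\iff L_{\theta_{n+1}}[r]\models\varphi(r,j_n(\vec\xi))\tag{$*$}
\]
for all $n$, all formulas $\varphi$, and all tuples $\vec\xi$ of ordinals below $\theta_n$.

\begin{theorem}\label{sys}
Suppose that the real $z_0$ has no sharp. Then there are a function $s:\omega\to\omega_2$ and a system $S\in L[z_0,s]$ which fits every real. Given a forcing notion $\mathbb P$, they can be chosen so that $S$ also fits every real of every $\mathbb P$-generic extension.
\end{theorem}

After the preliminaries, Section~\ref{mono} constructs the analytic linear order. Section~\ref{sound} shows that $\approx$ is smooth on the set of reals fitted by a countable system. Theorem~\ref{sys} is proved in Section~\ref{constr}, the antichain is built in Section~\ref{anti}, and Section~\ref{fin} collects the results.

Several ideas are borrowed. Ill-founded $\omega$-models were used for analytic equivalence relations by Hjorth \cite{hj} and by Friedman and Veli\v ckovi\'c \cite{fv}, who obtained them from large cardinals, one real at a time. Here one system serves all reals, and the covering lemma locates it. The counting of types in Section~\ref{constr} is in the manner of Morley \cite{mo}. The two claims in Lemma~\ref{eff} come from Harrington, Marker and Shelah \cite{hms}, and its category argument is modelled on Louveau \cite{lo}. The marking device in Lemma~\ref{comp} adapts one from \cite{ka,kl}.

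\section{Preliminaries}

Fix a $\Sigma^1_1(p)$ p.q.-o.\ $\preceq$ on $\cN$. We use standard effective descriptive set theory \cite{mos}. The least ordinal not recursive in a real $r$ is denoted by $\omega_1^r$.

\subsection{Borel approximations}

Fix a nonempty tree $T$ on $\omega^3$, recursive in $p$, such that $x\preceq y$ iff the section $T(x,y)$ has an infinite branch. By recursion, let $T^\nu(x,y)$ consist of the nodes of $T(x,y)$ which have, for each $\zeta<\nu$, an immediate successor in $T^\zeta(x,y)$. Put
\[
x\preceq_\nu y\iff\emptyset\in T^\nu(x,y).
\]
These relations decrease with $\nu$ and contain $\preceq$. The relation $\preceq_{|w|}$ is $\Delta^1_1(p,w)$ uniformly in $w\in\WO$. If $x\not\preceq y$, then $x\not\preceq_\nu y$ for some infinite $\nu<\omega_1^{p,x,y}$.

\subsection{Three known theorems}

\begin{enumerate}
\item[(K)] \emph{If $\le_0$ does not embed in $\preceq$, and $C\supseteq{\preceq}$ is Borel, then there are $\alpha<\omega_1$ and a Borel monotone $g:\cN\to2^\alpha$ such that $g(x)=g(y)\Rightarrow\ang{x,y}\in C$.} Indeed, Lemma 19 of \cite{ka} gives a Borel p.q.-o.\ between $\preceq$ and $C$. Apply Theorem 5 of \cite{ka} to $\preceq$ and this p.q.-o.
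\item[(HK)] \emph{Let $\mathsf E$ be an analytic equivalence relation in which $\Eo$ does not embed continuously. If every real has a sharp, or if all $\mathsf E$-classes are Borel, then $\mathsf E$ has an Ulm classification} \cite{hk}.
\item[(J)] \emph{If the real $z_0$ has no sharp, then every set $X$ of ordinals is contained in a set of ordinals $Y\in L[z_0]$ with $|Y|\le|X|+\aleph_1$.} This is Jensen's covering lemma \cite{dj}, relativized to $z_0$.
\end{enumerate}

\subsection{Definability over $\HC$}

For $B\subseteq\omega_1$, write $\Delta_1(B)$ for $\Delta_1$ over $\ang{\HC;\in,B}$ with real parameters. Relations on $\HC$ which are analytic or coanalytic in the codes are $\Delta_1(B)$. The $\Delta_1(B)$ functions are closed under recursion on $\omega_1$ and under search for a least ordinal, when one exists. The canonical enumeration of $L_{\omega_1}[B]$ in type $\omega_1$ is $\Delta_1(B)$. If $B\subseteq\omega$, then $\Delta_1(B)$ maps $\cN\to2^{<\omega_1}$ are $\bD$ in the codes.

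\section{Monotone Borel functions and the linear order}\label{mono}

In this section and in Sections \ref{sound} and \ref{anti} we \emph{assume that $\le_0$ does not embed in $\preceq$}. Lemma~\ref{excl} does not use this assumption.

\subsection{An effective form of (K)}

A map $g:\cN\to2^\alpha$ is called $\Delta^1_1(r)$ if it becomes a $\Delta^1_1(r)$ subset of $\cN\times\omega$ when $\alpha$ is identified with a suitable $\Delta^1_1(r)$ well-ordering of a subset of $\omega$.

\begin{lemma}\label{eff}
Let $p$ be recursive in $r$, and let $C\supseteq{\preceq}$ be $\Delta^1_1(r)$. Then some $\Delta^1_1(r)$ monotone map $g$ satisfies $g(x)=g(y)\Rightarrow\ang{x,y}\in C$.
\end{lemma}

\begin{proof}
We suppress $r$. In the usual coding of $\Delta^1_1$ sets, the codes of $\Delta^1_1$ monotone maps form a $\Pi^1_1$ set $W\subseteq\omega$, and the map $g_e$ with code $e$ is uniformly $\Delta^1_1$ for $e\in W$. Hence the equivalence relation
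\[
x\equiv y\iff\forall e\in W\ (g_e(x)=g_e(y))
\]
is $\Sigma^1_1$.

\smallskip
\emph{Claim 1. If a $\Sigma^1_1$ set $P\subseteq\cN^2$ is disjoint from $\equiv$, then one $\Delta^1_1$ monotone map separates all pairs in $P$.}

By $\Pi^1_1$ uniformization, assign to each pair in $P$ a code $e\in W$ of a map separating it. The codes so assigned form a $\Sigma^1_1$ subset of $W$, which is contained in a $\Delta^1_1$ set $J\subseteq W$. Concatenate the maps $g_e$, $e\in J$.

\smallskip
\emph{Claim 2. If $X,Y$ are $\Sigma^1_1$ and $X\times Y$ meets $\equiv$, then it meets ${\equiv}\cap{\preceq}$.}

Otherwise Claim 1 gives a $\Delta^1_1$ monotone $g$ such that $X\times Y$ is disjoint from the $\Sigma^1_1$ p.q.-o.
\[
x\mathrel Ry\iff x\preceq y\wedge g(x)=g(y).
\]
Let $Y'$ be the downward $R$-closure of $Y$. The upward $R$-closure of any set disjoint from $Y'$ is again disjoint from $Y'$. Starting with $X$, alternately take upward closures and apply the uniform $\Sigma^1_1$ separation theorem. After $\omega$ steps we have an upward $R$-closed $\Delta^1_1$ set $U\supseteq X$ disjoint from $Y$. Append the characteristic function of $U$ to $g$. The resulting map is monotone and separates every point of $X$ from every point of $Y$, a contradiction.

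\smallskip
Give each of $\cN$ and $\cN^2$ its Gandy--Harrington topology, generated by its $\Sigma^1_1$ subsets. These are Baire spaces, and ordinary Borel sets have the Baire property in them. The projections $\cN^2\to\cN$ are continuous and open, so preimages of meager sets are meager. Take a Borel map $g:\cN\to2^\alpha$ as in (K). We show that each set
\[
Z_\gamma=\{\ang{x,y}:x\equiv y\wedge g(x)(\gamma)\ne g(y)(\gamma)\},\qquad\gamma<\alpha,
\]
is meager.

Suppose that $\gamma$ is the least exception. For $i=0,1$, choose an open set $U_i$ equal to $\{x:g(x)(\gamma)=i\}$ modulo a meager set. Since $Z_\gamma$ is nonmeager and $\equiv$ is symmetric, $\equiv$ meets $U_1\times U_0$. So it meets $X\times Y$ for some $\Sigma^1_1$ sets $X\subseteq U_1$ and $Y\subseteq U_0$. By Claim 2, the open set $(X\times Y)\cap{\equiv}\cap{\preceq}$ is nonempty. Comeager many of its pairs satisfy
\[
g(x)\res\gamma=g(y)\res\gamma,\qquad g(x)(\gamma)=1,\qquad g(y)(\gamma)=0.
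\]
This contradicts the monotonicity of $g$.

The open set ${\equiv}\setminus C$ is contained in $\bigcup_{\gamma<\alpha}Z_\gamma$, so it is empty. Now apply Claim 1 to the complement of $C$.
\end{proof}

\subsection{Eliminating the codes of ordinals}

Let $I$ consist of all triples $\ang{\nu,\gamma,q}$, where $\omega\le\nu<\omega_1$, $\gamma<\omega_1$, and $q$ is a finite injective sequence in $\nu$. Well-order $I$ by comparing in turn $\max(\nu,\gamma)$, $\nu$, $\gamma$, the length of $q$, and $q$ lexicographically. The triples with $\nu,\gamma<\mu$ form an initial segment $I_\mu$. For $t\in2^I$, write $t|\mu$ for $t\res I_\mu$.

\begin{proposition}\label{h}
There is a map $h:\cN\to2^I$ with the following properties.
\begin{enumerate}
\item[\rm(h1)] $h$ is monotone.
\item[\rm(h2)] There are a $\Sigma^1_1(p)$ formula and a $\Pi^1_1(p)$ formula, each of which expresses $h(x)(\iota)=1$ whenever $v\in\WO$ and $\iota\in I_{|v|}$ is coded by means of $v$.
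\item[\rm(h3)] For every $w\in\WO$ there is an infinite $\mu<\omega_1^{p,w}$ such that $h(x)|\mu=h(y)|\mu$ implies $x\preceq_{|w|}y$.
\end{enumerate}
\end{proposition}

\begin{proof}
For each $w\in\WO$, Lemma~\ref{eff} gives a $\Delta^1_1(p,w)$ monotone map $g_w:\cN\to2^{\alpha(w)}$ with
\[
g_w(x)=g_w(y)\Rightarrow x\preceq_{|w|}y.
\]
Being a code of such a map is a $\Pi^1_1(p)$ condition on the code and $w$. By uniformization, we may assume that $g_w$ and the well-ordering representing $\alpha(w)$ are $\Delta^1_1(p,w)$ uniformly in $w\in\WO$. Extend each $g_w(x)$ by zeros to length $\omega_1$.

The bijections $f:\omega\to\nu$ form a Polish space. Each of them induces a well-ordering $w_f\in\WO$ of type $\nu$. Define
\[
h(x)(\nu,\gamma,q)=1\iff g_{w_f}(x)(\gamma)=1\text{ for comeager many }f\supseteq q.
\]
Category quantifiers preserve $\Sigma^1_1$ and $\Pi^1_1$ \cite{ke}, so (h2) holds. Borel sets which are comeager in the same basic open sets differ by a meager set. Therefore:
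\begin{enumerate}
\item[($\dagger$)] if $h(x)(\nu,\gamma,q)=h(y)(\nu,\gamma,q)$ for all $q$, then $g_{w_f}(x)(\gamma)=g_{w_f}(y)(\gamma)$ for comeager many $f:\omega\to\nu$.
\end{enumerate}

To prove (h1), let $x\preceq y$, and let $\ang{\nu,\gamma,q}$ be the first place where $h(x)$ and $h(y)$ differ. All triples $\ang{\nu,\gamma',q'}$ with $\gamma'<\gamma$ come earlier. By ($\dagger$), comeager many $f$ satisfy $g_{w_f}(x)\res\gamma=g_{w_f}(y)\res\gamma$, and hence $g_{w_f}(x)(\gamma)\le g_{w_f}(y)(\gamma)$. So $h(x)(\nu,\gamma,q)\le h(y)(\nu,\gamma,q)$.

To prove (h3), let $\nu=|w|$. The well-orderings representing $\alpha(w_f)$, as $f$ ranges over the bijections $\omega\to\nu$, form a $\Sigma^1_1(p,w)$ set. By boundedness, some $\mu<\omega_1^{p,w}$ exceeds $\nu$ and all the $\alpha(w_f)$. If $h(x)|\mu=h(y)|\mu$, then ($\dagger$) gives an $f$ with $g_{w_f}(x)=g_{w_f}(y)$. Hence $x\preceq_\nu y$.
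\end{proof}

Fix this $h$, and write $x\le^*y$ for $h(x)\lex h(y)$.

\begin{corollary}\label{an}
The map $h$ is a linearization of $\preceq$, and $\le^*$ is $\Sigma^1_1(p)$.
\end{corollary}

\begin{proof}
If $x\approx y$, then $h(x)=h(y)$ by (h1). Suppose that $x\not\approx y$, say $x\not\preceq y$. Then $x\not\preceq_{|w|}y$ for some $w\in\WO$ recursive in $p,x,y$. By (h3), $h(x)|\mu\ne h(y)|\mu$ for some infinite $\mu<\omega_1^{p,x,y}$.

It follows that $x\not\le^*y$ iff some $v\in\WO$ recursive in $p,x,y$ satisfies $h(y)\res I_{|v|}<_{\mathrm{lex}}h(x)\res I_{|v|}$. By (h2), this condition is $\Pi^1_1(p)$.
\end{proof}

\subsection{Why the alternatives are incompatible}

\begin{lemma}\label{excl}
Let $\trianglelefteq$ be an analytic linear quasi-order on $\cN$. Let $F:2^\omega\to\cN$ be continuous, with $a\le_0b\Rightarrow F(a)\trianglelefteq F(b)$. Then there are $\Eo$-inequivalent $a,b$ with $F(a)\trianglelefteq F(b)\trianglelefteq F(a)$.
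\end{lemma}

\begin{proof}
The set $R=\{\ang{a,b}:F(a)\trianglelefteq F(b)\}$ has the Baire property, and it is nonmeager by linearity. So it is comeager in a basic open rectangle $[s]\times[t]$. Let $Z$ be the $({\Eo}\times{\Eo})$-saturation of $([s]\times[t])\setminus R$. This set is meager.

Suppose that $\ang{a',b'}\notin Z$ and that neither $a'$ nor $b'$ is eventually constant. Finite changes produce $a\in[s]$ and $b\in[t]$ with $a'\le_0a$ and $b\le_0b'$. Then $\ang{a,b}\in R$, so $\ang{a',b'}\in R$. Thus $R$ is comeager, and so is $R\cap R^{-1}$. As $\Eo$ is meager, the lemma follows.
\end{proof}

\section{Why a system gives complete invariants}\label{sound}

\begin{lemma}\label{snd}
Let $S=\ang{\theta_n,j_n,c_n}_{n<\omega}$ be a system with $\theta=\sup_n\theta_n<\omega_1$. Suppose that $S$ fits both $p\oplus x$ and $p\oplus y$, and that $h(x)|\theta=h(y)|\theta$. Then $x\approx y$.
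\end{lemma}

\begin{proof}
Put $M_n=L_{\theta_n}[p\oplus x]$ and $M'_n=L_{\theta_n}[p\oplus y]$. These are countable transitive models of $\ZFC^-$. Each of their elements is definable from the displayed real and an ordinal. So $j_n$ extends to elementary embeddings
\[
i_n:M_n\to M_{n+1},\qquad i'_n:M'_n\to M'_{n+1}.
\]
These fix all natural numbers, so $\nu=c_0$ is infinite. We shall find a real $u$ with $x\approx u\approx y$.

\smallskip
\textbf{\emph{Step 1: a common inner model.}}
Apply (h3) to a code for $\nu$ in a generic extension of $M_0$. We obtain an infinite $\mu<\theta_0$ such that, for all reals $a,b$,
\begin{equation}\label{mu}
h(a)|\mu=h(b)|\mu\ \Longrightarrow\ a\preceq_\nu b\ \text{ and }\ b\preceq_\nu a .
\end{equation}
Let $\mu_0=\mu$ and $\mu_{n+1}=j_n(\mu_n)$, and put $d_n=h(x)|\mu_n=h(y)|\mu_n$.

By (h2) and $\Sigma^1_1$ absoluteness, $h(x)(\iota)=1$ holds for $\iota\in I_{\mu_n}$ exactly when the collapse of $\mu_n$ forces, over $M_n$, the corresponding $\Sigma^1_1$ formula. So $d_n$ belongs to $M_n$, and it is defined there from $p,x,\mu_n$ by a formula independent of $n$. The same applies to $M'_n$ and $y$. Hence $i_n(d_n)=d_{n+1}=i'_n(d_n)$.

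Let $N_n=L_{\theta_n}[p,d_n]$. This is the class $L[p,d_n]$ of both $M_n$ and $M'_n$, and it satisfies $\ZFC^-$. Its elements are definable from $p$, $d_n$ and ordinals. Therefore $i_n$ and $i'_n$ agree on $N_n$.

\smallskip
\textbf{\emph{Step 2: a name.}}
Let $\mathbb Q=\mu^{<\omega}$ be the collapse of $\mu$. The statement $\exists u\,(h(u)|\mu=d_0)$ is true, as $x$ witnesses. It is $\Sigma^1_1$ in $p$ and codes for $\mu$ and $d_0$, so it holds in the $\mathbb Q$-generic extensions of $N_0$. Choose a name $\tau\in N_0$ for a real, and a condition $q_0$ which forces $h(\tau)|\mu=d_0$ over $N_0$. We regard $\tau$ as a set of triples $\ang{q,k,l}$, read as ``$q$ forces $\tau(k)=l$''.

Every filter generic over $M_0$ or $M'_0$ is generic over $N_0$. By \eqref{mu} and absoluteness,
\begin{equation}\label{force}
\begin{aligned}
M_0&\models q_0\Vdash x\preceq_\nu\tau\wedge\tau\preceq_\nu x,\\
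M'_0&\models q_0\Vdash y\preceq_\nu\tau\wedge\tau\preceq_\nu y.
\end{aligned}
\end{equation}

\smallskip
\textbf{\emph{Step 3: the limit.}}
Let $M$, $M'$ and $N$ be the three direct limits. They are countable $\omega$-models, and $N$ is an inner model of both $M$ and $M'$. Use a star for images in the limits. Then
\[
\nu^*=c_0^*>c_1^*>c_2^*>\cdots,
\]
and the objects $\mathbb Q^*,\tau^*,q_0^*$ belong to $N$.

Choose a filter $G\subseteq\mathbb Q^*$ which contains $q_0^*$ and meets every dense subset of $\mathbb Q^*$ belonging to $M$ or to $M'$. There are only countably many such sets. Define $u\in\cN$ by putting $u(k)=l$ iff $\ang{q,k,l}\in\tau^*$ for some $q\in G$.

By \eqref{force} and elementarity, $q_0^*$ forces in $M$ that $\emptyset\in T^{c_0^*}(x,\tau^*)$. Suppose that a condition in $G$ forces $t\in T^{c_n^*}(x,\tau^*)$. Since $c^*_{n+1}<c^*_n$, the conditions which force $t\cat k\in T^{c^*_{n+1}}(x,\tau^*)$ for some $k\in\omega$ are dense below it. One of them belongs to $G$.

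In this way we obtain an infinite increasing sequence of nodes. Each of them lies in $T(x,u)$, because membership depends on finitely many values of $u$, and these are decided in $G$. Hence $x\preceq u$. The other three statements in \eqref{force} give $u\preceq x$, $y\preceq u$ and $u\preceq y$ in the same way.
\end{proof}

\section{The construction of a system}\label{constr}

We prove Theorem~\ref{sys}. Its first assertion is the case of a trivial $\mathbb P$.

Assume that the domain of $\mathbb P$ is a cardinal. Put $\lambda=2^{|\mathbb P|+\aleph_0}$ and $\kappa=(2^\lambda)^+$. Let $\mathfrak H$ be the structure $\ang{H_{\kappa^+};\in}$, expanded by a well-ordering and by constants for $z_0$, $\mathbb P$, $\kappa$ and all ordinals $\le\lambda$. For a finite tuple $\vec e$ in $\kappa$, let $X(\vec e)\prec\mathfrak H$ consist of the elements definable from $\vec e$. Let $\operatorname{tp}(\vec e)$ be the type of $\vec e$ in $\mathfrak H$. There are at most $2^\lambda$ types.

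\subsection{A descending sequence of types}

Consider the types of nonempty strictly decreasing tuples in $\kappa$. Put $t'\lhd t$ if $t'$ is the type of such a tuple and $t$ is the type of that tuple without its last term.

Suppose that $\lhd$ is well-founded. Then the rank of $\operatorname{tp}(\vec e)$ is at least the last term of $\vec e$, by induction on that term. This is impossible, since there are fewer than $\kappa$ types.

So there are decreasing tuples $\vec e_n$, $n<\omega$, such that $\vec e_n$ has the same type as the tuple $\vec e_n^{\;\prime}$ obtained by deleting the last term of $\vec e_{n+1}$. Put $X_n=X(\vec e_n)$ and $X'_n=X(\vec e_n^{\;\prime})\subseteq X_{n+1}$. There is an isomorphism $\sigma_n:X_n\to X'_n$ sending $\vec e_n$ to $\vec e_n^{\;\prime}$.

Let $\pi_n:\theta_n\to X_n\cap\kappa$ be the increasing enumeration. Define
\[
j_n=\pi_{n+1}^{-1}\circ\sigma_n\circ\pi_n,\qquad c_n=\pi_n^{-1}(\text{the last term of }\vec e_n).
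\]
Since $\vec e_{n+1}$ is decreasing, $c_{n+1}<j_n(c_n)$. Thus $S=\ang{\theta_n,j_n,c_n}_{n<\omega}$ is a system.

\subsection{The system fits every real}

Let $G$ be $\mathbb P$-generic, and let $r=\dot r^G$, where $\dot r$ is a nice name for a real. There are at most $\lambda$ such names. Hence $\dot r$, like every condition, is definable in $\mathfrak H$. So these objects belong to every $X_n$ and are fixed by every $\sigma_n$. The cardinal $\kappa$ remains regular, so $L_\kappa[r]\models\ZFC^-$.

Suppose that an ordinal is definable in $L_\kappa[r]$ from $r$ and members of $X_n\cap\kappa$. Some $q\in G$ forces it to satisfy this definition. It is then definable in $\mathfrak H$ from $q$, $\dot r$ and the same parameters, so it belongs to $X_n$. Therefore $X_n\cap\kappa$ is the set of ordinals of an elementary submodel of $L_\kappa[r]$ containing $r$. By condensation, this submodel collapses to $L_{\theta_n}[r]$.

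Finally, for $\vec\xi$ in $X_n\cap\kappa$, a condition forces $L_\kappa[\dot r]\models\varphi(\dot r,\vec\xi)$ iff it forces $L_\kappa[\dot r]\models\varphi(\dot r,\sigma_n(\vec\xi))$. This gives $(*)$, so $S$ fits $r$.

\subsection{Locating the system}

We claim that \emph{each set $X(\vec e)\cap\kappa$ is a countable union of sets in $L[z_0]$}.

Every element of $X(\vec e)$ has the form $f(\vec\xi,\vec e)$, where $\vec\xi$ is a tuple in $\lambda$ and $f$ is one of countably many definable functions. For each such $f$, the set
\[
R_f=\kappa\cap\{f(\vec\xi,\vec e):\vec\xi\text{ a tuple in }\lambda\}
\]
belongs to $X(\vec e)$ and has size at most $\lambda$. By (J), it is contained in a set $Y_f\subseteq\kappa$ of size at most $\lambda$ which lies in $L[z_0]$. Being bounded in $\kappa$, this set lies in $L_\kappa[z_0]$. By elementarity we may take $Y_f\in X(\vec e)$. Then $Y_f\subseteq X(\vec e)$, because $\lambda+1\subseteq X(\vec e)$. Hence $X(\vec e)\cap\kappa=\bigcup_fY_f$, as claimed.

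The restriction of $\sigma_n$ to $\kappa$ is the unique order isomorphism of $X_n\cap\kappa$ onto $X'_n\cap\kappa$. So $S$ can be recovered from the sequence of these sets together with the last terms of the $\vec e_n$. By the claim, $S$ can be recovered from one $\omega$-sequence of elements of $L[z_0]$. Replacing these elements by their places in the canonical well-ordering of $L[z_0]$, we get an $\omega$-sequence $s^*$ of ordinals with $S\in L[z_0,s^*]$.

Apply (J) once more, to cover the range of $s^*$ by a set $Y\in L[z_0]$ of size at most $\aleph_1$. The increasing enumeration $\pi:\eta\to Y$ belongs to $L[z_0]$, and $\eta<\omega_2$. For $s=\pi^{-1}\circ s^*$ we have $S\in L[z_0,s]$.
\hfill$\square$ (\emph{Theorem~\ref{sys}})

\section{Smooth covers and antichains}\label{anti}

A \emph{smooth cover} is a sequence $\ang{D_\xi,\vartheta_\xi}_{\xi<\omega_1}$ of Borel sets $D_\xi$ and countable ordinals $\vartheta_\xi$ such that $\bigcup_\xi D_\xi=\cN$ and
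\[
x,y\in D_\xi\ \wedge\ h(x)|\vartheta_\xi=h(y)|\vartheta_\xi\ \Longrightarrow\ x\approx y .
\]
Call it \emph{$B$-definable} if there are a $\Delta_1(B)$ map $\xi\mapsto\ang{a_\xi,\vartheta_\xi}\in\HC$ and a single analytic relation which defines $D_\xi$ from any real coding $a_\xi$.

\subsection{Two sources of smooth covers}

\begin{lemma}\label{cov1}
If $B\subseteq\omega_1$ and some system $S\in L[B]$ fits every real, then there is a $B$-definable smooth cover.
\end{lemma}

\begin{proof}
Let $a_\xi$ be the $\xi$th element of $L_{\omega_1}[B]$. If $a_\xi$ is a system $\ang{\theta_n,j_n,c_n}_{n<\omega}$, put
\[
D_\xi=\{x:a_\xi\text{ fits }p\oplus x\},\qquad\vartheta_\xi=\sup\nolimits_n\theta_n .
\]
Otherwise put $D_\xi=\emptyset$ and $\vartheta_\xi=\omega$. Fitting is a countable Boolean combination of statements about truth in the models $L_{\theta_n}[p\oplus x]$. So $D_\xi$ is Borel, uniformly in a code for $a_\xi$. The required implication is Lemma~\ref{snd}.

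It remains to show that each real $x$ lies in some $D_\xi$. Let $S\in L_\beta[B]$. Take a countable elementary submodel of a sufficiently large $H_\chi$ containing $S,B,\beta,p,x$. Its transitive collapse sends $B$ to $B\cap\delta$ for some $\delta<\omega_1$, and it sends $S$ to a system $\bar S$. For some countable $\bar\beta$ we have
\[
\bar S\in L_{\bar\beta}[B\cap\delta]\subseteq L_{\omega_1}[B].
\]
Fitting is absolute for transitive models of $\ZFC^-$, so $\bar S$ fits $p\oplus x$.
\end{proof}

\begin{lemma}\label{cov2}
If $\approx$ has an Ulm classification $f$, then there is an $\emptyset$-definable smooth cover.
\end{lemma}

\begin{proof}
Write $f(x)=t\Leftrightarrow\exists e\in\HC\ \psi(z,x,t,e)$, where $\psi$ is $\Delta_0$ and $z$ is a real. Put $a_\xi=\xi$ and
\[
D_\xi=\{x:\exists t,e\in L_\xi[z,x]\ \psi(z,x,t,e)\}.
\]
By L\'evy--Shoenfield absoluteness, these Borel sets cover $\cN$. The set
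\[
P_\xi=\{\ang{x,y}\in D_\xi\times D_\xi:f(x)\ne f(y)\}
\]
is Borel, uniformly in a code for $\xi$, and is disjoint from $\approx$. By boundedness, there is an infinite $\nu<\omega_1$ such that every pair in $P_\xi$ satisfies $x\not\preceq_\nu y$ or $y\not\preceq_\nu x$. By (h3), some infinite $\vartheta<\omega_1$ satisfies $h(x)|\vartheta\ne h(y)|\vartheta$ throughout $P_\xi$. This property of $\xi$ and $\vartheta$ is coanalytic in the codes. Let $\vartheta_\xi$ be the least such $\vartheta$.
\end{proof}

\subsection{The antichain}

\begin{lemma}\label{comp}
Given a $B$-definable smooth cover, there is a $\Delta_1(B)$ map $H$ of $\cN$ onto an antichain in $2^{<\omega_1}$ such that $H(x)\lex H(y)\Leftrightarrow x\le^*y$.
\end{lemma}

\begin{proof}
For $x\in\cN$ and $\xi<\omega_1$, the set
\[
\Phi_\xi(x)=\{y\in D_\xi:h(y)|\vartheta_\xi=h(x)|\vartheta_\xi\}
\]
meets at most one $\approx$-class. Define two bits by
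\begin{align*}
b_\xi(x)=1&\iff\exists y\in\Phi_\xi(x)\ (y\le^*x),\\
b'_\xi(x)=0&\iff\exists y\in\Phi_\xi(x)\ (x\le^*y).
\end{align*}
Regard
\[
K_\xi(x)=(h(x)|\vartheta_\xi)\cat\ang{b_\xi(x),b'_\xi(x)}
\]
as a binary sequence. Its length is countable and does not depend on $x$.

Suppose that $x\le^*x'$. Then $h(x)|\vartheta_\xi\lex h(x')|\vartheta_\xi$. If equality holds, then $\Phi_\xi(x)=\Phi_\xi(x')$, so $b_\xi(x)\le b_\xi(x')$ and $b'_\xi(x)\le b'_\xi(x')$. In either case $K_\xi(x)\lex K_\xi(x')$.

The two bits are $\ang{1,0}$ exactly when $x$ is equivalent to a member of $\Phi_\xi(x)$. This happens, in particular, when $x\in D_\xi$. Let $\xi(x)$ be the least $\xi$ for which it happens, and let $H(x)$ be the concatenation of the blocks $K_\xi(x)$ for $\xi\le\xi(x)$.

Equivalent reals have the same value under $H$. Suppose that $x\not\approx x'$ and $\xi=\xi(x)\le\xi(x')$. If $K_\xi(x)=K_\xi(x')$, then both reals are equivalent to members of the same set $\Phi_\xi(x)$, which is impossible. So $H(x)$ and $H(x')$ differ at a place where both are defined. Hence the range of $H$ is an antichain. The first block in which they differ orders them as $\le^*$ orders $x$ and $x'$.

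By (h2) and Corollary~\ref{an}, the conditions defining the two bits are analytic in $x$ and codes for $a_\xi$ and $\vartheta_\xi$. Thus $\ang{x,\xi}\mapsto K_\xi(x)$ is $\Delta_1(B)$, and so is $H$.
\end{proof}

\section{The general case and the special cases}\label{fin}

\begin{proof}[Proof of Theorem~\ref{main}]
Conditions (I) and (II) are incompatible by Lemma~\ref{excl}. Suppose that (II) fails. By Corollary~\ref{an} and Lemma~\ref{comp}, it suffices to find a $B$-definable smooth cover for some $B\subseteq\omega_1$.

Suppose first that every real has a sharp. By Lemma~\ref{excl}, applied to $\le^*$, the relation $\Eo$ does not embed continuously in $\approx$. So (HK) and Lemma~\ref{cov2} give a cover.

Suppose next that a real $z_0$ has no sharp. Take $s$ and $S$ from Theorem~\ref{sys}. The range of $s$ is bounded by some $\eta$ with $\omega_1\le\eta<\omega_2$. Let $B\subseteq\omega_1$ code $z_0$, a well-ordering of $\omega_1$ of type $\eta$, and the sequence corresponding to $s$ in this well-ordering. Then $S\in L[B]$, and Lemma~\ref{cov1} gives a cover.
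\end{proof}

\begin{proof}[Proof of Theorem~\ref{def}]
If $H$ is $\bD$ in the codes, it is itself an Ulm classification of $\approx$. The converse follows from Lemmas \ref{cov2} and \ref{comp}.

As above, $\Eo$ does not embed continuously in $\approx$. So cases (a) and (d) follow from (HK).

In case (b) we may assume that (a) fails, and then (c) holds with the trivial forcing. So suppose that $V=W[G]$, where $G\subseteq\mathbb P$ is generic over a model $W$ as in (c). Apply Theorem~\ref{sys} in $W$ to $\mathbb P$ and a real $z_0$ which has no sharp in $W$. We get a system $S\in L[z_0,s]$ which fits every real of $V$. Since (b) holds in $W$, there is $B\subseteq\omega$ with $z_0,s\in L[B]$. Lemmas \ref{cov1} and \ref{comp}, applied in $V$, give a $\Delta_1(B)$ map $H$. This map is $\bD$ in the codes.
\end{proof}

Corollary~\ref{eq} follows by taking $\preceq$ to be $\mathsf E$ and using Lemma~\ref{excl} for the ``only if'' part. The required Borel sets are the sets $D_\xi$ of a smooth cover, since $x\mapsto h(x)|\vartheta_\xi$ is a Borel complete invariant on $D_\xi$.

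\end{document}
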